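\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{Restoring Alignment in Digital Marketplaces\\ by Isolating One User}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When platforms compete through bandit algorithms, users can be served no better than if each were alone, and pooling all data does not restore the optimum. Can some other rule for access to data do so? We determine the best guarantee that such a rule can give. Our rule picks one user at random, serves her from her own data only, and makes her data available for serving everyone else. It needs no payments and no knowledge of the prior, the horizon or the algorithms. For every prior and every number of users, every pure equilibrium is within $O(H\log\log T)$ regret per user of the cooperative optimum. Here $T$ is the horizon and $H$ is the expected sum of truncated inverse gaps. No data rule guarantees $o(H\log\log T)$, even if it is tailored to the prior, and rules that only add to what platforms know can lose $\Omega(H\log T)$. For standard finite and smooth priors, as $T$ grows, every equilibrium under our rule captures a $1-o(1)$ fraction of the gain from cooperation, uniformly in the number of users.
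\end{abstract}

\section{Introduction}

A recommendation platform learns from the people it serves. Each user benefits from the experience of the others, and pays for what they learn by sometimes receiving a poor recommendation. This weakens competition. A rival with a better algorithm may be unable to attract a user, because she would have to leave the data behind.

\citet{JJH} made this precise in a model where two platforms commit to bandit algorithms and $N$ long-lived users choose between them. With separate data, every utility level between the single-user optimum and the global optimum occurs in some equilibrium. With shared data, they exhibit two-armed problems in which free-riding keeps every symmetric equilibrium below the global optimum. They point to the design of regulatory interventions as a next step.

Separate and shared data are only two of the possible interventions. A regulator could make access partial, one-sided, delayed, random, or conditional on contributions. We study all of these at once: \textit{is there a rule for access to data under which competition serves users almost as well as a central planner, in every equilibrium?}

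\subsection{Our contributions}

We show that there is such a rule, and that its guarantee is optimal up to a constant factor.

\paragraph{Model.} We keep the order of play, the platform utilities and the equilibrium concept of \citet{JJH}. We add a \textit{data rule}, which specifies what an algorithm sees when it serves a user. The number of arms and the prior are arbitrary, and arms may be correlated. Platforms may use any algorithm. The \textit{loss} of an equilibrium is the amount by which a user's regret exceeds the regret per user of an optimal planner.

\paragraph{Alignment results.} The \textit{pioneer rule} draws one user uniformly at random. She is served from her own data alone. Every other user is served from that user's own data together with the pioneer's.

Under this rule an equilibrium exists, and every pure equilibrium, symmetric or not, has loss $O(H\log\log T)$ (Theorem~\ref{thm:main}). For standard priors, the single-user optimum and the global optimum are $\Theta(H\log T)$ apart. The interval of outcomes found by \citet{JJH} thus shrinks to a vanishing fraction at its best end. For fixed $N$, as $T\to\infty$, the price of anarchy in regret tends to $1$, whereas with separate data it is at least $N-o(1)$.

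No rule has a better worst-case guarantee. There are priors for which \emph{every} data rule has an equilibrium with loss $\Omega(H\log\log T)$ (Theorem~\ref{thm:lower}). Table~\ref{tab} summarizes these results.

Two variants cover markets with very many users. Putting all users in a random order bounds the price of anarchy independently of $N$ and $T$, for every finite prior (Theorem~\ref{thm:order}). With one safe and one risky arm, using several pioneers drives the loss to zero as $N\to\infty$ whenever any rule can (Theorem~\ref{thm:large}).

\begin{table}[h]
\centering
\begin{tabular}{lll}\toprule
\textbf{Data rule} & \textbf{Worst-case loss} & \\ \midrule
Separate data, or any sharing mandate & $\Omega(H\log T)$ & Proposition~\ref{prop:mandate}\\
Pioneer rule & $O(H\log\log T)$ & Theorem~\ref{thm:main}\\
Any rule & $\Omega(H\log\log T)$ & Theorem~\ref{thm:lower}\\ \bottomrule
\end{tabular}
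\caption{Loss in the worst case over priors, market sizes and equilibria, without discounting.}
\label{tab}
\end{table}

\paragraph{Connection to policy.} A commonly proposed remedy is to widen access to data \citep{Cremer}. In our model that cannot suffice, because a platform that knows its market share can threaten to stop exploring when a user leaves. Something must be withheld, but very little. For symmetric equilibria, it is enough to take a fully shared repository and deny it to one random user (Theorem~\ref{thm:shared}). That user still receives the single-user optimum.

\subsection{Related work}

\paragraph{Competing platforms.} \citet{Aridor} study bandit algorithms that compete for myopic users. Our starting point is the model of \citet{JJH}, whose reduction from symmetric platform equilibria to a game among users we reuse in Lemma~\ref{lem:sym}.

\paragraph{Strategic experimentation.} \citet{BH} show that free-riding makes Markov equilibria inefficient. \citet{HKR} construct efficient non-Markov equilibria in two-armed problems. \citet{BSM} sustain nearly cooperative regret with many arms by cutting deviators off from information. The last two results show that a good equilibrium exists, but in both games the single-agent outcome is also an equilibrium outcome. Our guarantee holds at the worst equilibrium.

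\citet{BSM} also note that one agent learning alone and broadcasting to free-riders is an equilibrium of their game, and set it aside as possibly inefficient. We enforce a randomized version of that arrangement and prove it nearly optimal. They ask for impossibility results for mechanisms that control only information, and Theorem~\ref{thm:lower} gives one for worst equilibria. That less observation can raise welfare is known from \citet{BM}, who study experimentation on networks.

\paragraph{Incentivizing exploration.} \citet{KMP} use information control to make short-lived agents explore. The idea of isolating some agents for the benefit of the rest appears in the guinea pigs of \citet{Sgroi} and the focus groups of \citet{IMSW}. The rules in Section~\ref{sec:large} are analogues, for long-lived users, of the order-based policies in the latter paper.

\paragraph{Learning from another learner.} \citet{JKL} show that a free-rider has bounded regret if the observed agent satisfies a high-probability condition on her sample counts or her realized regret. Our pioneer is Bayes-optimal for an arbitrary prior and need not satisfy either condition. Theorem~\ref{thm:imitate} uses only her expected regret. Its confidence bounds are of the kind used by \citet{Jamieson}, and \citet{Degenne} obtain a similar $\log(1/\varepsilon)$ dependence in a model with free observations. The iterated logarithm in our lower bound comes from testing the sign of a mean of unknown size, as in \citet{Farrell} and \citet{ChenLi}.

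\section{Model}

\subsection{Bandit setting}

There are $k$ arms, $N\ge2$ users and $T<\infty$ rounds. A state $\theta$ in a standard Borel space is drawn from a common prior. Given $\theta$, the rewards of arm $a$ are i.i.d.\ and independent of those of other arms. They have mean $\mu_a\in[0,1]$ and are $1$-subgaussian around it. Let $\mu^*=\max_a\mu_a$ and $\Delta_a=\mu^*-\mu_a$. An arm is \textit{safe} if its reward distribution does not depend on $\theta$.

In each round all users pull an arm simultaneously. A user's \textit{log} is the sequence of her past arms and rewards.

\subsection{Platforms, users, and data rules}

A \textit{data rule} produces a \textit{view} for each user before each round. The view may be any measurable function of all logs, the users' choices of platform, the platforms' algorithms, the prior, and independent randomness. An \textit{algorithm} is any measurable map from views to distributions over arms.

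The rule is announced first. The two platforms then commit to algorithms $A_1$ and $A_2$. Each user joins one platform for all $T$ rounds, and only then is the rule's randomness drawn. In each round, a user's arm is drawn independently from her platform's algorithm applied to her view. Under \textit{separate data}, for example, her view consists of her own log and those of the other users of her platform.

\citet{JJH} take the view to be a posterior distribution, and several of their results assume information monotonicity or richness of the algorithm class. We allow general views and all algorithms. We do not include their optional background information.

\subsection{Utilities and equilibrium concept}

Fix a discount factor $\beta\in(0,1]$. A user who pulls $a_1,\dots,a_T$ has \textit{regret} $\E\sum_t\beta^{t-1}\Delta_{a_t}$, where the expectation includes the prior. Minimizing regret is the same as maximizing expected discounted reward.

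Given $(A_1,A_2)$, a \textit{user equilibrium} is a pure Nash equilibrium of the users' choice of platform. The utility $v_j$ of platform $j$ is the smallest number of users that it has in any user equilibrium. An \textit{equilibrium} is a pure Nash equilibrium $(A_1,A_2)$ for these utilities. It is \textit{symmetric} if $A_1=A_2$. The rules we propose treat users symmetrically, so user equilibria exist, as they do in every symmetric game with two actions.

\section{Measuring Alignment}\label{sec:measure}

Let $\OPT_N$ be the least average regret of $N$ users whose arms are chosen by a planner who sees all logs. Thus $\OPT_1$ is the single-user optimum and $\OPT_N$ is the global optimum.

\begin{definition}
$\Reg(A_1,A_2)$ is the largest regret of any user in any user equilibrium. The \emph{loss} is $\Reg(A_1,A_2)-\OPT_N$. The \emph{price of anarchy} is the supremum of $\Reg(A_1,A_2)/\OPT_N$ over equilibria.
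\end{definition}

The quantity $\Reg$ is the user quality level of \citet{JJH}, expressed as regret. Our bounds use
\[
W=\sum_{t=1}^T\beta^{t-1},\qquad
H=\E\sum_{a:\Delta_a>0}\min\Big\{W\Delta_a,\frac1{\Delta_a}\Big\},\qquad
L(x)=\log\log(16+x).
\]
Without discounting, $W=T$. The letters $C$ and $c$ denote positive universal constants, which may change from line to line.

\begin{lemma}\label{lem:bench}
$\OPT_1/N\le\OPT_N\le\OPT_1\le CH\log(16+W)$.
\end{lemma}

Call a prior \textit{regular} if $H>0$ and, for $\beta=1$, $\OPT_1=\Omega(H\log T)$ as $T\to\infty$. The following examples are classical \citep{LR,Lai}. Appendix~\ref{app:bench} proves both lemmas.

\begin{lemma}\label{lem:regular}
With Gaussian rewards of variance one, the following priors are regular.
\begin{enumerate}
\item[(a)] A finite prior whose support contains two mean vectors that differ in only one arm, which is suboptimal in the first and uniquely optimal in the second.
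\item[(b)] A prior on $[0,1]^k$, $k\ge2$, whose density is bounded above and away from zero.
\end{enumerate}
\end{lemma}

Case (a) includes the risky-safe arm problem of \citet{JJH}.

\section{The pioneer rule}\label{sec:pioneer}

\subsection{Every equilibrium is nearly optimal}

\begin{definition}[Pioneer rule]
One user, the \emph{pioneer}, is drawn uniformly at random. The others are \emph{followers}. The pioneer's view is her role and her own log. A follower's view is her role, her own log and the pioneer's log.
\end{definition}

\begin{theorem}\label{thm:main}
Under the pioneer rule, for every prior and all $k,N,T,\beta$, an equilibrium exists, and every equilibrium satisfies
\[
\Reg(A_1,A_2)\;\le\;\frac{\OPT_1}{N}+C\,H\,L(W)\;\le\;\OPT_N+C\,H\,L(W).
\]
\end{theorem}

\begin{corollary}\label{cor:regular}
Fix a regular prior and $\beta=1$. As $T\to\infty$, uniformly over $N\ge2$ and over equilibria under the pioneer rule,
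\[
\frac{\Reg(A_1,A_2)-\OPT_N}{\OPT_1-\OPT_N}=O\Big(\frac{\log\log T}{\log T}\Big).
\]
For fixed $N$, the price of anarchy tends to $1$ and $\OPT_1/\OPT_N$ tends to $N$.
\end{corollary}

The followers' data need not be kept apart.

\begin{theorem}\label{thm:shared}
Add to each follower's view the unordered collection of all followers' arm--reward pairs from each past round. Then a symmetric equilibrium exists, and every symmetric equilibrium satisfies the bound of Theorem~\ref{thm:main}.
\end{theorem}

\paragraph{Proof sketch of Theorem~\ref{thm:main}.} The pioneer sees nobody, so she can neither free-ride nor react to a departure. If a platform serves either role suboptimally, its rival can copy the algorithm, improve that role, and win every user. In equilibrium the pioneer therefore has regret $\OPT_1$. Each user bears this cost with probability $1/N$, and $\OPT_1/N$ is no more than she would pay under the planner. It remains to show that following costs little, which is the next result. The full proofs are in Appendix~\ref{app:eq}.

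\subsection{Following an arbitrary learner}

We know little about the pioneer's policy beyond its regret. It may postpone an arm for a long time or never try it. The following theorem applies regardless.

\begin{theorem}\label{thm:imitate}
For each $\varepsilon\in(0,1/2]$ there is a policy $F_\varepsilon$, independent of the prior, $T$ and $\beta$, with the following property. Suppose a user sees her own log and the past arms of a leader. Suppose that, given $\theta$, the leader's arms are independent of the user's rewards and randomization. If the leader has regret $R$, then under $F_\varepsilon$ the user has regret at most
\[
5\varepsilon R+\E\sum_{a:\Delta_a>0}\min\Big\{W\Delta_a,\;C\,\frac{\log(1/\varepsilon)+L(1/\Delta_a)}{\Delta_a}\Big\}.
\]
\end{theorem}

\paragraph{Proof sketch.} The policy copies the leader's last arm with probability $\varepsilon$. Otherwise it follows upper confidence bounds whose failure probability is $\varepsilon$, far above the usual $1/T$. If the bound for the best arm holds, exploration is cheap. If it fails, the user may be stuck on a bad arm. While the leader is also on a bad arm, we charge the user's regret to the leader, and independence reduces this charge by a factor of $\varepsilon$. While the leader is on a good arm, copying her soon repairs the failed bound. The full proof is in Appendix~\ref{app:imitate}.

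\section{Limits of data rules}\label{sec:limits}

The next theorem applies to all rules, including those that know the prior and inspect the algorithms. Part (a) shows that the factor $\log\log T$ is needed. Part (b) shows that the dependence on the gaps is needed for every number of arms.

\begin{theorem}\label{thm:lower}
Let $\beta=1$. There is a universal constant $N_0$ such that the following hold.
\begin{enumerate}
\item[(a)] For all large $T$ there is a two-armed prior with $H>0$ for which, for all $N\ge N_0$, every data rule has a symmetric equilibrium with loss at least $cH\log\log T$.
\item[(b)] Fix $\delta_2,\dots,\delta_k\in(0,1/2]$. For all large $T$ there is a prior with mass $1-o(1)$ on the means $(\frac12,\frac12-\delta_2,\dots,\frac12-\delta_k)$ for which, for all $N\ge N_0$, every data rule has a symmetric equilibrium with loss at least $c\sum_a1/\delta_a$.
\end{enumerate}
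\end{theorem}

\paragraph{Proof sketch.} We choose a prior under which a lone user prefers the safe arm, while a group would gain by exploring. If nobody explores, a rule has no information to offer a user who leaves. In (a), the risky arm is worse than the safe arm by one of $J\approx\log T/\log\log T$ widely separated amounts, or is very rarely better. A useful test cannot often give up at each of the $J$ scales. At most scales it therefore takes $\log J$ times as many samples as it would if the scale were known. The full proof is in Appendix~\ref{app:lower}.

\medskip
Call a rule a \textit{sharing mandate} if every view contains at least the user's own log and the number of users on her platform. This covers every rule that only adds to what a platform would know on its own.

\begin{proposition}\label{prop:mandate}
Under separate data there is a symmetric equilibrium with $\Reg\ge\OPT_1$. If some arm is safe, the same holds under every sharing mandate. For regular priors and $\beta=1$, these equilibria have loss $\Omega(H\log T)$.
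\end{proposition}

The equilibrium for mandates uses an algorithm that conditions on market share. The pioneer rule prevents this by keeping market share out of the views.

\section{Large markets}\label{sec:large}

When $N$ is very large, $\OPT_N$ can be smaller than the additive term in Theorem~\ref{thm:main}. Two variants of the rule address this regime. Proofs are in Appendix~\ref{app:large}.

The \textit{random order rule} ranks the users uniformly at random. A user's view is her rank, her own log, and the logs of all earlier ranks in order.

\begin{theorem}\label{thm:order}
Under the random order rule, a symmetric equilibrium exists, and every symmetric equilibrium satisfies the bound of Theorem~\ref{thm:main}. If the prior has finite support, there is a constant $\kappa$, depending only on the prior, such that every symmetric equilibrium has $\Reg\le\kappa\,\OPT_N$ for all $N,T,\beta$.
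\end{theorem}

The \textit{$K$-pioneer rule} draws $K$ pioneers uniformly at random. Every user sees her role and her own log, and followers also see the logs of all pioneers.

\begin{theorem}\label{thm:large}
Suppose there is one safe arm and one risky arm, with an arbitrary prior.
\begin{enumerate}
\item[(a)] If always pulling the safe arm is not optimal for a single user, then under the $\lceil N^{2/3}\rceil$-pioneer rule symmetric equilibria exist, and each has loss at most $3WN^{-1/3}$.
\item[(b)] Otherwise every data rule has a symmetric equilibrium with $\Reg=\OPT_1$, and no symmetric equilibrium under a $K$-pioneer rule is worse.
\end{enumerate}
\end{theorem}

For this problem, the rule in (a) is therefore asymptotically optimal prior by prior, when rules are compared by their worst symmetric equilibrium.

\section{Discussion}

Control over access to data can remove almost all of the misalignment found by \citet{JJH}, for regular priors and long horizons. The regulator does not have to evaluate recommendations or select an equilibrium. Once one user is isolated, competition supplies the algorithms.

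The results have limits. They concern pure equilibria and users with common preferences, and they assume that the regulator can enforce what an algorithm sees. The lower bounds use priors that depend on $T$, so they do not identify the best rule for each fixed prior. In particular, we do not know whether some prior-free rule gives smooth priors a price of anarchy bounded in both $N$ and $T$.

\appendix

\section{Proofs for Section~\ref{sec:measure}}\label{app:bench}

Discounting is an average over horizons. Put $w_n=\beta^{n-1}-\beta^n$ for $n<T$ and $w_T=\beta^{T-1}$. For any sequence $(x_t)$,
\begin{equation}\label{eq:abel}
\sum_{t=1}^T\beta^{t-1}x_t=\sum_{n=1}^Tw_n\sum_{t\le n}x_t,\qquad \sum_nw_n=1,\qquad\sum_nnw_n=W.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:bench}]
A single user can simulate a planner for $N$ users by making the $N$ pulls of each round one after another, until her time runs out. Her $j$th pull belongs to round $\lceil j/N\rceil\le j$, so it has no more weight for her than for the planner. Gaps are nonnegative, so $\OPT_1\le N\,\OPT_N$. Serving users separately gives $\OPT_N\le\OPT_1$.

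The anytime UCB algorithm pulls an arm with gap $\Delta\in(0,1]$ at most $C\log(16+n)/\Delta^2$ times in expectation in $n$ rounds \citep[proof of Theorem 8.1]{LS}. That arm contributes regret at most $\min\{n\Delta,C\log(16+n)/\Delta\}$, which is concave in $n$. Now apply \eqref{eq:abel} and Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Let $\mu$ and $\mu'$ differ only in arm $a$. Suppose it is $\Delta>0$ below the best other arm under $\mu$, and $\Delta'>0$ above it under $\mu'$. Put $d=\Delta+\Delta'$. For any policy, let $n_a$ be the number of pulls of $a$, and let $\rho$ be the sum of its regrets under $\mu$ and $\mu'$.

The two laws of the history have divergence $d^2\E_\mu[n_a]/2\le y$, where $y=d^2\rho/(2\Delta)$. The Bretagnolle--Huber inequality $P(E)+Q(E^c)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$, with $E=\{n_a>T/2\}$, gives $\rho\ge\frac T4\min\{\Delta,\Delta'\}e^{-y}$. Since $e^{2y}\ge ye^y$,
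\[
\rho\ge\frac{\Delta}{d^2}\log\frac{T\min\{\Delta,\Delta'\}d^2}{8\Delta}.
\]
In case (a), this gives $\OPT_1=\Omega(\log T)$, while $H=O(1)$.

In case (b), take $a=1$ and $\Delta'=\Delta$, so that $\rho\ge\log(T\Delta^2/2)/(4\Delta)$. Integrate over $\Delta\in[T^{-1/4},1/4]$ and over the other means, restricted to have maximum in $[1/4,3/4]$. This gives $\OPT_1=\Omega(\log^2T)$. Each gap has a bounded density on $(0,1]$, so $H=O(\log T)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:imitate}}\label{app:imitate}

Let $X_1,X_2,\dots$ be i.i.d.\ and $1$-subgaussian around their mean $\mu$. For $\varepsilon\in(0,1/2]$ define $U(0)=\infty$ and
\[
U(m)=\frac1m\sum_{i\le m}X_i+2\sqrt{\frac{\ell_m}{m}},\qquad \ell_m=\log\frac{(2+\log_2m)^2}{\varepsilon}.
\]

\begin{lemma}\label{lem:conf}
For $x\in(0,1]$:
\begin{enumerate}
\item[(i)] $\PP(U(m)<\mu\text{ for some }m)\le\varepsilon$;
\item[(ii)] $\sum_{m\ge0}\PP(U(m)<\mu-x)\le2\varepsilon^2/x^2$;
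\item[(iii)] $\sum_{m\ge0}\PP(U(m)\ge\mu+x)\le C(\log(1/\varepsilon)+L(1/x))/x^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_m=\sum_{i\le m}(X_i-\mu)$. We use the maximal inequality $\PP(\min_{m\le n}S_m\le-z)\le e^{-z^2/(2n)}$ and its counterpart for the upper tail.

(i) If $U(m)<\mu$ for some $m\in[2^j,2^{j+1})$, then $S_m\le-2\sqrt{2^j\ell_{2^j}}$. This has probability at most $\exp(-\ell_{2^j})=\varepsilon/(j+2)^2$. Sum over $j\ge0$.

(ii) The term $m=0$ vanishes. For $m\ge1$ the term is at most $\exp(-mx^2/2-2\ell_m)\le\varepsilon^2e^{-mx^2/2}$.

(iii) Put $y=mx^2$. For $y\ge1$ we have $2+\log_2m\le(2+\log_2y)(1+\log_2(1/x))$. Hence $y\ge16\ell_m$ whenever $y\ge C(\log(1/\varepsilon)+L(1/x))$. For such $m$ we have $2\sqrt{\ell_m/m}\le x/2$, so the term is at most $e^{-mx^2/8}$. Bound the earlier terms by one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imitate}]
Let $U_a$ be the function $U$ computed from the user's own rewards from arm $a$. The \emph{index} of $a$ is $U_a(m)$, where $m$ is the number of times she has pulled $a$ so far. For $t\ge2$ let $g_t$ be the leader's arm in round $t-1$. In each round $t\ge2$, the policy $F_\varepsilon$ \emph{copies} with probability $\varepsilon$, which means that it pulls $g_t$. Otherwise, and in round one, it pulls an arm of largest index.

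Fix $\theta$ and consider the first $n$ rounds. Draw the user's reward sequence for each arm in advance. Let $B_a$ be the event that $U_a(m)<\mu_a$ for some $m$. These events are independent of each other and of $(g_t)$, and each has probability at most $\varepsilon$. Let $R_n$ be the leader's expected undiscounted regret in $n$ rounds given $\theta$.

Copying rounds contribute expected regret at most $\varepsilon R_n$. Every other round $t$ in which a suboptimal arm $b$ is pulled has one of three types.

\emph{Type 1: the index of $b$ is at least $\mu^*-\Delta_b/2$.} This includes round one. Here $U_b(m)\ge\mu_b+\Delta_b/2$, with a different $m$ each time. By Lemma~\ref{lem:conf}(iii), the expected number of such rounds for arm $b$ is at most $C(\log(1/\varepsilon)+L(1/\Delta_b))/\Delta_b^2$.

In the remaining types all indices are below $\mu^*-\Delta_b/2$, because $b$ has the largest index.

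\emph{Type 2: all indices are below $\mu^*-\Delta_b/2$, and $\Delta_{g_t}>\Delta_b/4$.} Then $B_{a^*}$ holds for a fixed optimal arm $a^*$. The total regret of these rounds, over all $b$, is at most $4\cdot\mathbf 1_{B_{a^*}}\sum_{t=2}^n\Delta_{g_t}$. By independence its expectation is at most $4\varepsilon R_n$.

\emph{Type 3: all indices are below $\mu^*-\Delta_b/2$, and $\Delta_{g_t}\le\Delta_b/4$.} Fix $b$ and let $G=\{a:\Delta_a\le\Delta_b/4\}$. Call a round \emph{critical} if these two conditions hold at its start, whichever arm is then pulled. Whether a round is critical is independent of that round's decision to copy. So the expected number of critical copying rounds is $\varepsilon$ times the expected number of critical rounds.

In a critical copying round, the user pulls some $a\in G$ that she has pulled $m$ times before. Each pair $(a,m)$ occurs at most once. When it occurs, $U_a(m)<\mu_a-\Delta_b/4$, and $B_{a'}$ holds for every $a'\in G\setminus\{a\}$. By independence across arms and Lemma~\ref{lem:conf}(ii), the expected number of critical copying rounds is at most
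\[
|G|\,\varepsilon^{|G|-1}\cdot\frac{32\varepsilon^2}{\Delta_b^2}\le\frac{32\varepsilon^2}{\Delta_b^2},
\]
where we used $\varepsilon\le1/2$. The expected number of type 3 rounds for $b$ is therefore at most $16/\Delta_b^2$.

Arm $b$ is pulled at most $n$ times. So the expected regret in $n$ rounds is at most
\[
5\varepsilon R_n+\sum_{b:\Delta_b>0}\min\Big\{n\Delta_b,\;C\,\frac{\log(1/\varepsilon)+L(1/\Delta_b)}{\Delta_b}\Big\}.
\]
Each minimum is concave in $n$. Average over $n$ using \eqref{eq:abel}, and then over $\theta$.
\end{proof}

\begin{corollary}\label{cor:follow}
If the leader has regret $\OPT_1$, then some $F_\varepsilon$ has regret at most $CHL(W)$.
\end{corollary}

\begin{proof}
Take $\varepsilon=1/\log(16+W)$. By Lemma~\ref{lem:bench}, $5\varepsilon\,\OPT_1\le CH$. For $\Delta_a\le W^{-1/2}$ use the first term of the minimum. For larger gaps use the second, noting that $\log(1/\varepsilon)+L(1/\Delta_a)\le2L(W)$.
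\end{proof}

\section{Equilibrium proofs for Section~\ref{sec:pioneer}}\label{app:eq}

A single decision maker with finitely many arms, finitely many rounds and perfect recall has an optimal policy, by backward induction. We use this without further comment.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An algorithm is a pair $(P,F)$, consisting of a policy for pioneers and a policy for followers. Let $D(P)$ be the regret of a pioneer served by $P$. Let $\Phi(F\mid P)$ be the regret of a follower served by $F$ when the pioneer is served by $P$. Write $A_j=(P_j,F_j)$. If a fraction $x$ of the other $N-1$ users are on platform 1, a user on platform $j$ has regret
\[
r_j(x)=\frac{D(P_j)}N+\frac{N-1}N\Big(x\,\Phi(F_j\mid P_1)+(1-x)\,\Phi(F_j\mid P_2)\Big).
\]
Call $(P,F)$ \emph{unimprovable} if $D(P)=\OPT_1$ and $F$ minimizes $\Phi(\cdot\mid P)$. Such algorithms exist. Put $B=\OPT_1/N+CHL(W)$. The pioneer sees no follower, so Corollary~\ref{cor:follow} applies. It gives $r_1(1)\le B$ if $A_1$ is unimprovable, and $r_2(0)\le B$ if $A_2$ is.

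\emph{Existence.} If $A_1$ is unimprovable, then $r_1(1)\le r_2(1)$ for every $A_2$. Everyone joining platform 1 is then a user equilibrium, so $v_2=0$ whatever platform 2 does. The same holds with the platforms exchanged. Hence any two unimprovable algorithms form an equilibrium.

\emph{An improvable algorithm loses the whole market.} Suppose $A_1$ is improvable. If $D(P_1)>\OPT_1$, let platform 2 play $(P^*,F_1)$ with $P^*$ optimal. Otherwise let it play $(P_1,F')$ with $\Phi(F'\mid P_1)<\Phi(F_1\mid P_1)$. In both cases $r_2(x)<r_1(x)$ for all $x$, so $v_2=N$. Again the same holds with the platforms exchanged.

\emph{The bound.} Let $(A_1,A_2)$ be an equilibrium. Suppose one algorithm, say $A_2$, is improvable. Platform 1 can then obtain $N$, so $v_1=N$. The only user equilibrium has everyone on platform 1, and $v_2=0$. Platform 2 cannot gain by deviating, so $A_1$ is unimprovable. Every user has regret $r_1(1)\le B$.

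Now suppose both algorithms are unimprovable. If all users are on one platform, their regret is $r_1(1)$ or $r_2(0)$. Consider a user equilibrium with $n$ users on platform 1, where $0<n<N$. The function $d=r_1-r_2$ is affine and satisfies $d(1)\le0\le d(0)$. The users' incentives give
\[
d\Big(\frac{n-1}{N-1}\Big)\le0\le d\Big(\frac n{N-1}\Big).
\]
So $d$ is both nonincreasing and nondecreasing, and it follows that $d\equiv0$. Then $r_1=r_2$, and each value of this function is a convex combination of $r_2(0)$ and $r_1(1)$. Every user again has regret at most $B$.

The second inequality of the theorem is Lemma~\ref{lem:bench}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Let $\eta=CHL(T)$. By regularity, $\eta/\OPT_1=O(\log\log T/\log T)$. The planner can reproduce any equilibrium, so
\[
\OPT_1/N\le\OPT_N\le\Reg(A_1,A_2)\le\OPT_1/N+\eta.
\]
In particular $\OPT_1-\OPT_N\ge\OPT_1/2-\eta$. All claims follow.
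\end{proof}

The next lemma adapts Lemma 6 of \citet{JJH}.

\begin{lemma}\label{lem:sym}
Suppose a rule treats users symmetrically and does not consult the algorithms or the users' choices of platform. Then $(A,A)$ is an equilibrium if and only if no user can lower her regret by being served by another algorithm while all others are served by $A$. Moreover, $\Reg(A,A)$ is a user's regret when all are served by $A$.
\end{lemma}

\begin{proof}
At $(A,A)$ the users' choices have no effect. Every profile is a user equilibrium with the same regret, and $v_1=v_2=0$. After a platform deviates, its utility stays zero exactly when everyone joining its rival is a user equilibrium. Requiring this for all deviations gives the stated condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shared}]
Apply Lemma~\ref{lem:sym} to a symmetric equilibrium. Changing only the pioneer policy shows that the pioneer has regret $\OPT_1$. Changing only the follower policy to $F_\varepsilon$ shows that followers have regret at most $CHL(W)$. This proves the bound.

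For existence, fix an optimal pioneer policy. The followers play a finite-horizon stochastic game. Its public state is the pioneer's log together with the unordered follower data, and this state determines the posterior. Work backward from round $T$. Given a common continuation value, each stage game is finite and symmetric, so it has a symmetric mixed equilibrium. The symmetric equilibrium correspondence has a closed graph and compact values as a function of the payoffs, so it has a Borel selection. The selected strategies define a follower policy from which no follower gains by deviating. Lemma~\ref{lem:sym} completes the proof.
\end{proof}

\section{Proofs for Section~\ref{sec:limits}}\label{app:lower}

\begin{lemma}\label{lem:trap}
Under any data rule, if all other users always pull a safe arm, a user's regret is at least $\OPT_1$. Consequently, if always pulling a safe arm is optimal for a single user, every data rule has a symmetric equilibrium with $\Reg=\OPT_1$.
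\end{lemma}

\begin{proof}
The other logs and the rule's randomness are independent of $\theta$ and of the user's reward sequences. A single user could therefore simulate her views, which proves the first claim. Now let $A$ always pull the safe arm. By the first claim, everyone joining a platform that runs $A$ is a user equilibrium against any rival. So no deviation from $(A,A)$ earns positive utility.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mandate}]
Under separate data, let $A$ run an optimal single-user policy on each user's own log. Under a mandate, let $A$ do this when it has all $N$ users, and pull the safe arm otherwise. When everyone joins $A$, each user has regret $\OPT_1$. A user who leaves has regret at least $\OPT_1$: under separate data she is alone, and under a mandate Lemma~\ref{lem:trap} applies. So everyone joining $A$ is a user equilibrium against any rival, and $(A,A)$ is an equilibrium. The last claim follows from the proof of Corollary~\ref{cor:regular}.
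\end{proof}

In both constructions below, arm 1 always pays $1/2$ and the other arms are Gaussian with variance one. The \emph{gain} of a policy is its expected total reward per user minus $T/2$. We show that no single-user policy has positive gain. By Lemma~\ref{lem:trap}, every rule then has an equilibrium whose loss is the planner's best gain.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
All estimates are for sufficiently large $T$. Set
\[
J=\Big\lfloor\frac{\log T}{20\log\log T}\Big\rfloor,\qquad
\delta_j=\tfrac12J^{-4(j-1)}\quad(1\le j\le J),\qquad
\gamma=\delta_J,\qquad q=\frac{J\log J}{128\,\gamma T}.
\]
Then $\gamma\ge T^{-1/4}$. In state $j$, which has probability $\delta_j/Z$, the risky arm has mean $\frac12-\delta_j$. In state $+$, which has probability $q/Z$, it has mean $\frac12+\gamma$. Here $Z=q+\sum_j\delta_j$. We have $H\le(J+q/\gamma)/Z\le2J/Z$.

\paragraph{A single user does not gain.} It suffices to consider deterministic policies. Let $n\le T$ be the number of risky pulls. The event $\{n>m\}$ depends only on the first $m$ risky rewards. Put $x=\E_+[n]/T$. The gain is $(q\gamma\E_+[n]-\sum_j\delta_j^2\E_j[n])/Z$, so we must show that
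\begin{equation}\label{eq:cost}
\sum_{j=1}^J\delta_j^2\,\E_j[n]\ge\frac{xJ\log J}{128}.
\end{equation}
This is trivial if $n\equiv0$. Otherwise $n\ge1$ always, and the left side is at least $1/4$. We may therefore assume $x\ge J^{-2}$.

Let $\lambda=(\log J)/16$, $m_0=0$, $m_j=\lfloor\lambda/\delta_j^2\rfloor$ and $s_j=\PP_+(n>m_j)$. Then $s_0=1$ and $s_J\ge x-m_J/T\ge x/2$. The nonnegative numbers $\log(s_{j-1}/s_j)$ thus sum to at most $\log(2J^2)$, so at least $J/2$ of them are at most $J^{-1/2}$. Fix such a $j$ and write
\[
s=s_{j-1},\qquad d=\delta_j+\gamma\le2\delta_j,\qquad E=\{n>m_{j-1}\},\qquad D=\{m_{j-1}<n\le m_j\}.
\]
We have $s\ge x/2\ge J^{-2}/2$ and $\PP_+(D)=s_{j-1}-s_j\le sJ^{-1/2}$.

Let $\PP'$ be the law under which the risky rewards have mean $\frac12+\gamma-2d$. Apply Pinsker's inequality to the first $m_{j-1}$ rewards. Both $\PP_j(E)$ and $\PP'(E)$ differ from $\PP_+(E)=s$ by at most
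\[
d\sqrt{m_{j-1}}\le2\sqrt\lambda\,J^{-4}\le s/4.
\]
Let $\Lambda$ be the likelihood ratio of $\PP_j$ to $\PP_+$ on the first $m_j$ rewards. Completing the square gives $\E_+[\Lambda^2\mathbf 1_E]=e^{m_jd^2}\PP'(E)\le2sJ^{1/4}$. Since $D\subseteq E$, the Cauchy--Schwarz inequality yields
\[
\PP_j(D)=\E_+[\Lambda\mathbf 1_D]\le\big(2sJ^{1/4}\cdot sJ^{-1/2}\big)^{1/2}\le s/4.
\]
Therefore $\PP_j(n>m_j)=\PP_j(E)-\PP_j(D)\ge s/2\ge x/4$, and
\[
\delta_j^2\E_j[n]\ge\delta_j^2(m_j+1)\frac x4\ge\frac{x\log J}{64}.
\]
Summing over these $j$ proves \eqref{eq:cost}.

\paragraph{The planner gains.} Let $M=\lfloor T/2\rfloor$, and use the index $U$ of Appendix~\ref{app:imitate} with $\varepsilon=1/2$. In the first $M$ rounds, one user pulls the risky arm until $U(m)<1/2$. If $U(m)\ge1/2$ for all $m\le M$, the arm \emph{passes} and everyone pulls it in the remaining rounds. All other pulls are safe.

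In state $+$, the arm passes with probability at least $1/2$ by Lemma~\ref{lem:conf}(i), so the gain is at least $\gamma T/4$. In state $j$, Lemma~\ref{lem:conf}(iii) bounds the expected number of test pulls by $C\log J/\delta_j^2$. Since $\delta_j\ge T^{-1/4}$, the arm passes with probability at most $\PP_j(U(M)\ge1/2)\le e^{-M\delta_j^2/8}\le1/T$. The planner's gain is thus at least
\[
\frac1Z\Big(\frac{q\gamma T}4-\frac{CJ\log J}N-\sum_j\delta_j^2\Big)\ge\frac{J\log J}{1000\,Z}
\]
when $N\ge N_0$, because $q\gamma T/4=J\log J/512$ and $\sum_j\delta_j^2\le1$. Finally, $J/Z\ge H/2$ and $\log J\ge\frac12\log\log T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
State $0$ has the given means and weight $1$. For $a\ge2$, state $a$ raises the mean of arm $a$ to $\frac12+\delta_a$ and has weight $q_a=1/(8T\delta_a^2)$. The total weight $Z$ tends to $1$.

Let $n_a$ count a single user's pulls of arm $a$. Her gain is at most $\sum_a\delta_a(q_a\E_a[n_a]-\E_0[n_a])/Z$. The densities of her history satisfy $p_a\le2p_0+2(\sqrt{p_a}-\sqrt{p_0})^2$, and
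\[
\int(\sqrt{p_a}-\sqrt{p_0})^2\le\mathrm{KL}(\PP_0\|\PP_a)=2\delta_a^2\,\E_0[n_a].
\]
As $n_a\le T$, we get $\E_a[n_a]\le(2+4T\delta_a^2)\E_0[n_a]\le\E_0[n_a]/q_a$ for large $T$. So her gain is not positive.

The planner has one user test the risky arms in turn, with at most $\lfloor T/(2k)\rfloor$ pulls each. Arm $a$ is dropped once the sum $S$ of its rewards, each reduced by $1/2$, is at most $-1/\delta_a$. In the last $\lceil T/2\rceil$ rounds everyone pulls a surviving arm, if there is one. All other pulls are safe.

An arm with mean $\frac12-\delta_a$ survives $m\ge2/\delta_a^2$ pulls with probability at most $e^{-m\delta_a^2/8}$. Its test therefore costs at most $C/\delta_a$, and the probability that it survives to the end is exponentially small in $T$. For an arm with mean $\frac12+\delta_a$, the process $e^{-2\delta_aS}$ is a martingale, so the arm is dropped with probability at most $e^{-2}$. The gain is at least
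\[
\Big(\frac{1-e^{-2}}{16}-\frac CN\Big)\sum_a\frac1{\delta_a}-o(1),
\]
where the error term is uniform in $N$. This proves the claim for $N\ge N_0$.
\end{proof}

\section{Proofs for Section~\ref{sec:large}}\label{app:large}

Let $\rho_0=\min_a\E[\Delta_a]$. The first round alone gives $\OPT_N\ge\rho_0$.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
A user does not affect earlier ranks. By Lemma~\ref{lem:sym}, $(A,A)$ is therefore an equilibrium exactly when the policy for each rank is optimal given the policies for earlier ranks. Such an $A$ is constructed by induction on the rank.

Let $\rho_i$ be the regret at rank $i$ in a symmetric equilibrium, so that $\Reg=\frac1N\sum_{i=1}^N\rho_i$. We have $\rho_1=\OPT_1$. Every later rank can follow rank one, so Corollary~\ref{cor:follow} gives the bound of Theorem~\ref{thm:main}.

Now let the prior be finite. Apply Theorem~\ref{thm:imitate} with $\varepsilon=1/10$ and with rank $i-1$ as the leader. This gives $\rho_i\le\rho_{i-1}/2+h$ for $i\ge2$, where $h=C\,\E\sum_{a:\Delta_a>0}L(1/\Delta_a)/\Delta_a$ is finite and depends only on the prior. Summing over $i$ yields
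\[
\Reg\le\frac{2\,\OPT_1}N+2h\le2\,\OPT_N+2h.
\]
If $\rho_0>0$, take $\kappa=2+2h/\rho_0$. If $\rho_0=0$, some arm is almost surely optimal and every rank has zero regret.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Lemma~\ref{lem:sym}, the symmetric equilibria under a $K$-pioneer rule consist of an optimal single-user policy for pioneers and a best response to it for followers. So they exist. They have $\Reg\le\OPT_1$, since a follower can ignore the pioneers. Together with Lemma~\ref{lem:trap}, this proves (b).

For (a), we first show that every optimal single-user policy starts with the risky arm. Let $V_n$ be the largest expected discounted improvement over the safe arm in $n$ rounds, with $V_0=0$. By assumption $V_T>0$. Starting with the safe arm yields at most $\beta V_{T-1}$, so it suffices to show that $V_{T-1}<V_T$. This is clear if $V_{T-1}=0$. Otherwise, some round of an optimal policy for $T-1$ rounds has positive expected improvement. Repeating that round's arm in round $T$ strictly increases the total.

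After round one, a follower therefore sees $K$ independent risky rewards. Let $\hat\mu$ be their average and let $\mu$ be the risky mean. She can pull the arm with the best prior mean in round one, and afterwards pull the risky arm exactly when $\hat\mu$ exceeds the safe mean. Her regret is $\rho_0$ in round one and at most $\E|\hat\mu-\mu|\le K^{-1/2}$ in each later round. A pioneer's regret is at most $W$. With $K=\lceil N^{2/3}\rceil$,
\[
\Reg\le\rho_0+\frac W{\sqrt K}+\frac{KW}N\le\OPT_N+3WN^{-1/3}.\qedhere
\]
\end{proof}

\end{document}
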